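\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title{Large values of $L(\sigma,\chi)$ by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner, Mahatab, Munsch and Peyrot used the resonance method to find characters $\chi \mods q$ for which $|L(\sigma,\chi)|$, $1/2<\sigma\le 1$, is essentially as large as probabilistic models predict. We give a short proof of their results which treats $\sigma=1$ and $\sigma<1$ together. It combines Dirichlet's box principle with a classical positivity identity, and needs neither a resonator nor any information on zeros of Dirichlet $L$-functions. For prime $q$, the constant in their bound $|L(1,\chi)|\ge e^\gamma(\log_2 q+\log_3 q-C-\varepsilon)$ improves from $C=1.326\ldots$ to $C=1.261\ldots$.
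\end{abstract}

\maketitle

\section{Introduction and statement of results}

An $L$-function should be large when its first Euler factors are all close to their maximum. To turn this into a proof, one has to find members of a family which behave in this way at many primes, and then show that the remaining primes do not undo the gain.

For the Riemann zeta function and fixed $\sigma\in(1/2,1)$, Montgomery \cite{mont} showed by Diophantine approximation that $\log|\zeta(\sigma+it)|$ reaches the order $(\log t)^{1-\sigma}(\log_2 t)^{-\sigma}$, where $\log_j$ is the $j$-fold logarithm. Most recent work rests instead on Soundararajan's resonance method \cite{sound}, with the long resonators introduced by Aistleitner \cite{aist}. Aistleitner, Mahatab and Munsch \cite{amm} applied it to $\zeta(1+it)$, and together with Peyrot \cite{ammp} they carried it over to Dirichlet characters modulo $q$. The purpose of this paper is to give a simpler proof of the three theorems of \cite{ammp}.

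We begin with $\sigma=1$. For large primes $q$, Granville and Soundararajan \cite{gs2} found characters with
$$
|L(1,\chi)|\ge e^\gamma\big(\log_2 q+\log_3 q-\log_4 q-\mathcal O(1)\big).
$$
The main theorem of \cite{ammp} replaces $\log_4 q+\mathcal O(1)$ by any constant exceeding $1+\log_2 4=1.326\ldots$, and a second theorem there counts the characters with values of this size. We prove both with a smaller constant.

\begin{thm}\label{th1}
Put
$$
C=\frac{\pi^2}{50}+\log\Big(\frac12+\log 11\Big)=1.261\ldots,
$$
and fix $\varepsilon>0$. Every sufficiently large modulus $q$ has a non-principal character $\chi$ with
$$
|L(1,\chi)|\ge e^\gamma\,\frac{\phi(q)}{q}\,\big(\log_2 q+\log_3 q-C-\varepsilon\big).
$$
\end{thm}

\begin{thm}\label{th2}
Fix $\delta>0$. As $q\to\infty$, at least $q^{1-e^{-\delta}+o(1)}$ non-principal characters $\chi\mods q$ satisfy
$$
|L(1,\chi)|> e^\gamma\,\frac{\phi(q)}{q}\,\big(\log_2 q+\log_3 q-C-\delta\big).
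$$
\end{thm}

The factor $\phi(q)/q$ can be deleted from both theorems if $q$ is prime. More generally it can be deleted if all prime factors of $q$ are $\gg\log q\log_2 q$, since then $\phi(q)/q=1+\mathcal O((\log_2 q)^{-2})$. These are the moduli covered by the proof in \cite{ammp}, whose use of orthogonality requires the primes in the resonator not to divide $q$; the result is accordingly quoted for prime $q$ in later work such as \cite{cpsz}. The statements in the arXiv version of \cite{ammp} contain neither the factor nor a restriction on $q$. In that generality they are false, as we show at the end of Section \ref{sec:th2}.

Inside the critical strip, the same argument gives the Montgomery-type bound of \cite[Theorem 3]{ammp} for all large moduli.

\begin{thm}\label{th3}
For each $\sigma\in(1/2,1)$ there is $C(\sigma)>0$ such that every sufficiently large modulus $q$ has a non-principal character $\chi$ with
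$$
\log|L(\sigma,\chi)|\ge C(\sigma)(\log q)^{1-\sigma}(\log_2 q)^{-\sigma}.
$$
Indeed there are at least $q^{\sigma-1/2+o(1)}$ such characters.
\end{thm}

The proofs in \cite{ammp} first approximate the $L$-function by a finite Euler product. At $\sigma=1$ this takes a contour integration, the classical zero-free region and the removal of a possible exceptional character. For $\sigma<1$ it takes a zero-density theorem. One then constructs a resonator and estimates its mean square, in order to show that the excluded characters carry little weight. Later treatments such as \cite{dkms,yz} also proceed by resonance.

Our proof has none of these steps. The box principle gives a large set $A$ of characters which nearly agree at the small primes, so that every quotient $\chi\overline\psi$ with $\chi,\psi\in A$ has a large short Euler product (Lemma \ref{box}). The mean square of a Dirichlet polynomial over these quotients is an increasing function of its coefficients, as long as these are non-negative. Hence the integers with a large prime factor cannot undo the gain (Lemma \ref{transfer}). We never need $L(\sigma,\chi)$ to be close to an Euler product.

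The ingredients have a history. The closest argument is that of Granville and Soundararajan \cite[Section 6]{gs2}, who combine the box principle with the positivity of the Fej\'er kernel; see \cite[Theorem 5b]{gs3} and \cite{lam} for other uses of the box principle in this problem. The Fej\'er kernel requires a precision tending to zero at every prime, which costs the term $\log_4 q$. Averaging over all pairs in a box lets us use the much coarser precision $\sqrt{p/X}$ at a prime $p\le X$, a counterpart of the resonator coefficients $1-p/X$ of \cite{amm,ammp}. The monotonicity of the mean square over pairs is a device from the theory of large values of Dirichlet polynomials, used by Jutila \cite{jut} and Heath-Brown \cite{hb}. Large values of $L(\sigma,\chi)$ on sets of quotients were obtained by Darbar, Kerr, Munsch and Shparlinski \cite{dkms}, by means of a resonator. Truncation by the P\'olya--Vinogradov inequality is standard, and appears in a related setting in \cite{yang}. What we add is the observation that the box principle and this monotonicity already give the full results.

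We have not optimized the constants. The model of \cite{gs2} suggests that the true value of $C$ for prime $q$ is about $0.09$ (see \cite{ammp}), which we do not approach. Like the long resonator, our argument depends on positivity and says nothing about small values of $|L(\sigma,\chi)|$.

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

We use the following classical facts.
\begin{itemize}
\item The prime number theorem $\pi(x)\sim x/\log x$, and Mertens' formula in the form $\prod_{p\le x}(1-1/p)^{-1}=e^\gamma\log x+o(1)$; see \cite[Theorem 8]{rs}.
\item The P\'olya--Vinogradov inequality: $\sum_{n\le x}\chi(n)\ll\sqrt q\log q$, uniformly in $x$ and in non-principal $\chi\mods q$; see \cite[Theorem 9.18]{mv}.
\item The bounds $\phi(q)\gg q/\log_2 q$ and $\omega(q)=o(\log q)$, where $\omega(q)$ is the number of primes dividing $q$.
\end{itemize}
Fix $\kappa\in(0,1)$, let $q$ be large, and set
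$$
B=\frac12+\log 11,\qquad X=\frac{\kappa}{B}\log q\log_2 q,\qquad
L(\sigma,\chi,X)=\prod_{p\le X}\Big(1-\frac{\chi(p)}{p^\sigma}\Big)^{-1}.
$$
For a set $A$ of characters modulo $q$, write $A/A=\{\chi\overline\psi:\ \chi,\psi\in A\}$.

\begin{lemma}\label{box}
There is a set $A$ of at least $q^{1-\kappa+o(1)}$ characters modulo $q$ such that every $\eta\in A/A$ satisfies
\begin{equation}\label{close}
|1-\eta(p)|^2\le\frac{\pi^2}{25}\cdot\frac pX\qquad\text{for all primes } p\le X,\ p\nmid q.
\end{equation}
\end{lemma}

\begin{proof}
For each such prime $p$, cut the unit circle into $\lceil 10\sqrt{X/p}\,\rceil\le 11\sqrt{X/p}$ equal half-open arcs. Put two characters in the same box if, for each $p$, their values at $p$ lie on the same arc. The logarithm of the number of boxes is at most
$$
\sum_{p\le X}\Big(\log 11+\frac12\log\frac Xp\Big)
=\pi(X)\log 11+\frac12\int_2^X\frac{\pi(t)}{t}\,dt
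\sim\frac{BX}{\log X}\sim\kappa\log q .
$$
There are $\phi(q)=q^{1+o(1)}$ characters, so some box $A$ has the required size. For $\chi,\psi\in A$, the distance $|1-\chi\overline\psi(p)|=|\psi(p)-\chi(p)|$ is at most the length of an arc, which is at most $\frac{\pi}{5}\sqrt{p/X}$.
\end{proof}

The next lemma passes from the short Euler product to the $L$-function.

\begin{lemma}\label{transfer}
Fix $\sigma\in(1/2,1]$ and let $q$ be sufficiently large. Let $A$ be a non-empty set of characters modulo $q$, and suppose that $|L(\sigma,\eta,X)|\ge V$ for all $\eta\in A/A$. Then at least
$$
\frac{|A|\,q^{2\sigma-2}}{4(\log q)^4}-1
$$
non-principal characters $\eta\mods q$ satisfy $|L(\sigma,\eta)|>V-3/\log q$.
\end{lemma}

\begin{proof}
Put $\rho=1/\log q$. We may assume $V\ge3\rho$, since otherwise every non-principal character qualifies. Call $n$ smooth if it has no prime factor exceeding $X$, and let
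$$
D(\eta)=\sum_{n\le q}\frac{\eta(n)}{n^\sigma},\qquad
D_X(\eta)=\sum_{\substack{n\le q\\ n\text{ smooth}}}\frac{\eta(n)}{n^\sigma}.
$$
For non-principal $\eta$, the P\'olya--Vinogradov inequality and partial summation give
\begin{equation}\label{pv}
|L(\sigma,\eta)-D(\eta)|\ll q^{1/2-\sigma}\log q .
\end{equation}
For every $\eta$, since $n^{-\sigma}\le q^{1/2-\sigma}n^{-1/2}$ when $n>q$, we have
\begin{equation}\label{rankin}
|L(\sigma,\eta,X)-D_X(\eta)|\le q^{1/2-\sigma}\prod_{p\le X}\big(1-p^{-1/2}\big)^{-1}
=q^{1/2-\sigma}e^{\mathcal O(\sqrt X)} .
\end{equation}
As $\sqrt X=o(\log q)$, both differences are at most $\rho$ for large $q$.

For real numbers $c_n$, expanding the square gives the identity
$$
\sum_{\chi,\psi\in A}\Big|\sum_{n\le q}c_n\,\chi(n)\overline{\psi(n)}\Big|^2
=\sum_{m,n\le q}c_mc_n\Big|\sum_{\chi\in A}\chi(m)\overline{\chi(n)}\Big|^2 .
$$
Take $c_n=n^{-\sigma}$. Every term on the right is non-negative, so the sum does not increase when we replace $c_n$ by $0$ for all $n$ which are not smooth. With \eqref{rankin} and the hypothesis, this gives
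\begin{equation}\label{major}
\sum_{\chi,\psi\in A}|D(\chi\overline\psi)|^2\ \ge\ \sum_{\chi,\psi\in A}|D_X(\chi\overline\psi)|^2\ \ge\ |A|^2(V-\rho)^2 .
\end{equation}

Let $N$ be the number of characters $\eta$ with $|D(\eta)|>V-2\rho$. Each of them equals $\chi\overline\psi$ for at most $|A|$ pairs $\chi,\psi\in A$, and trivially $|D(\eta)|\le H:=2q^{1-\sigma}\log q$. So the left side of \eqref{major} is at most $|A|^2(V-2\rho)^2+N|A|H^2$, and therefore
$$
N\ge\frac{\rho(2V-3\rho)|A|}{H^2}\ge\frac{\rho^2|A|}{H^2}=\frac{|A|\,q^{2\sigma-2}}{4(\log q)^4}.
$$
Discard the principal character and apply \eqref{pv} to the others.
\end{proof}

To prove Theorem \ref{th1}, take $A$ from Lemma \ref{box} and let $\eta\in A/A$. If $p\le X$ and $p\nmid q$, then $|\eta(p)|=1$, and by \eqref{close}
$$
\Big|1-\frac{\eta(p)}p\Big|^2=\Big(1-\frac1p\Big)^2+\frac{|1-\eta(p)|^2}{p}
\le\Big(1-\frac1p\Big)^2\exp\Big(\frac{\pi^2}{25X}\cdot\frac{p^2}{(p-1)^2}\Big).
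$$
We multiply over these primes. Since $\sum_{p\le X}p^2/(p-1)^2\sim X/\log X$, Mertens' formula gives, uniformly in $\eta$,
\begin{align*}
|L(1,\eta,X)|&\ge\exp\Big(-\frac{\pi^2/50+o(1)}{\log X}\Big)\,\frac{\phi(q)}q\prod_{p\le X}\Big(1-\frac1p\Big)^{-1}\\
&=e^\gamma\,\frac{\phi(q)}q\Big(\log X-\frac{\pi^2}{50}+o(1)\Big).
\end{align*}
Now $\log X-\pi^2/50=\log_2q+\log_3q-C+\log\kappa$, and $3/\log q=o(\phi(q)/q)$. By Lemma \ref{transfer} with $\sigma=1$, at least $q^{1-\kappa+o(1)}$ non-principal characters $\chi\mods q$ therefore satisfy
\begin{equation}\label{final}
|L(1,\chi)|\ge e^\gamma\,\frac{\phi(q)}q\big(\log_2q+\log_3q-C+\log\kappa+o(1)\big).
\end{equation}
Choosing $\kappa\in(e^{-\varepsilon},1)$ proves Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:th2}

Fix $\kappa\in(e^{-\delta},1)$. Since $\log\kappa>-\delta$, for large $q$ every character satisfying \eqref{final} also satisfies the inequality of Theorem \ref{th2}. There are at least $q^{1-\kappa+o(1)}$ such characters, and $\kappa$ may be taken arbitrarily close to $e^{-\delta}$. \qed

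\begin{rmk}
The factor $\phi(q)/q$ in Theorems \ref{th1} and \ref{th2} cannot be deleted for general $q$. This fact is not used in any of our proofs. By \cite[Proposition 2.2]{gs3}, all but at most $Q^{2/3+o(1)}$ primitive characters $\chi^*$ of conductor at most $Q$ satisfy
$$
L(1,\chi^*)=\big(1+\mathcal O(1/\log_2Q)\big)\prod_{p\le(\log Q)^3}\Big(1-\frac{\chi^*(p)}p\Big)^{-1}.
$$
For large $Q$ there are $\gg Q/\log Q$ primes $\ell\in(Q/60,Q/30]$, and each exceptional conductor is divisible by at most one of them. Choose such an $\ell$ which divides no exceptional conductor, put $q=30\ell$, and let $\chi\mods q$ be non-principal. If the conductor of $\chi$ divides $30$, then $L(1,\chi)\ll1$. Otherwise the conductor is a multiple of $\ell$, so the formula above holds for the primitive character inducing $\chi$. Removing the Euler factors at $2$, $3$ and $5$, we get
$$
|L(1,\chi)|\le(1+o(1))\prod_{5<p\le(\log Q)^3}\Big(1-\frac1p\Big)^{-1}=\Big(\frac45+o(1)\Big)e^\gamma\log_2q .
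$$
Thus for infinitely many $q$ this upper bound holds for all non-principal characters.
\end{rmk}

\section{Proof of Theorem \ref{th3}}

Take $\kappa=\sigma-1/2$, and let $X$ and $A$ be as in Lemma \ref{box}. For $\eta\in A/A$ and $p\le X$ with $p\nmid q$, the bound \eqref{close} gives
$$
\operatorname{Re}\eta(p)=1-\tfrac12|1-\eta(p)|^2\ge1-\frac{\pi^2}{50}>\frac45 .
$$
Since $\pi(X)\asymp_\sigma\log q$ and $\omega(q)=o(\log q)$, it follows for large $q$ that
\begin{align*}
\log|L(\sigma,\eta,X)|&=\sum_{p\le X}\frac{\operatorname{Re}\eta(p)}{p^\sigma}+\mathcal O_\sigma(1)\\
&\ge\frac45\cdot\frac{\pi(X)-\omega(q)}{X^\sigma}-\mathcal O_\sigma(1)
\ \ge\ \frac34\cdot\frac{X^{1-\sigma}}{\log X}.
\end{align*}
By Lemma \ref{transfer}, at least $q^{2\sigma-1-\kappa+o(1)}=q^{\sigma-1/2+o(1)}$ non-principal characters $\chi\mods q$ satisfy
$$
\log|L(\sigma,\chi)|\ge\Big(\frac34+o(1)\Big)\Big(\frac\kappa B\Big)^{1-\sigma}(\log q)^{1-\sigma}(\log_2q)^{-\sigma}.
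$$
Theorem \ref{th3} follows, with $C(\sigma)=\frac12(\kappa/B)^{1-\sigma}$. \qed

\end{document}
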